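\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vcr}{V^{\mathrm{crown}}}

\begin{document}

\title{Fool's crowns, gaps, and Dirichlet's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chekhov's integral formula for the volumes $\Vcr_{n,P}$ of moduli spaces of crowns with $n$ bordered cusps and circumference $P$, and of the finiteness of these volumes. We work with the Euclidean gaps between neighboring cusps in the upper half-plane. The formula comes from one triangular Jacobian, and finiteness from one inequality, which bounds the volume by a Dirichlet integral. The argument is the same for odd and even $n$. It needs no special decoration, no shear coordinates, and no evaluation of the volumes. The same variables give the continuum limit of the symplectic form, with an error estimate.
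\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The boundary of a hyperbolic surface carries degrees of freedom of its own. In Jackiw--Teitelboim gravity they are circle diffeomorphisms governed by the Schwarzian action \cite{SW}. In Teichm\"uller theory their finite-dimensional counterparts are \emph{bordered cusps} \cite{ChM}, that is, ideal points on a boundary component. Unlike Mirzakhani's volumes \cite{Mir}, the volume of a moduli space becomes infinite once a boundary component has two such cusps, so a weight has to be inserted. Goncharov and Sun \cite{GS} use a weight that depends on a choice of horocycles. Chekhov \cite{Ch24} found one that does not, and his main result \cite[Theorem~2.4]{Ch24} expresses the weighted volume as a convergent integral over a simplex. The purpose of this note is to prove that theorem directly from the definitions.

\subsection{The crown and its action}

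A \emph{fool's crown} is a hyperbolic annulus bounded on one side by a closed geodesic of length $P>0$, the \emph{perimeter}, and on the other by $n\ge1$ infinite geodesics that join $n$ labeled bordered cusps. We pass to the universal cover and number the lifted cusps consecutively by $i\in\mathbb Z$. Let $\Delta_i$ be the position of the foot of the perpendicular dropped from the $i$th cusp to the perimeter, so that $\Delta_0=0$ and $\Delta_{i+n}=\Delta_i+P$. The $n$-periodic differences $\delta_i=\Delta_i-\Delta_{i-1}$ identify the moduli space with the simplex
$$
\mathcal M=\{\delta_1,\dots,\delta_n>0,\quad \delta_1+\dots+\delta_n=P\}.
$$

Decorate every cusp of the crown with a horocycle. Penner's $\lambda$-length \cite{Pen} is $\lambda_{i,j}=e^{\ell/2}$, where $\ell$ is the signed distance between the $i$th and $j$th lifted horocycles. Let $s_i$ be the length of the part of the $i$th horocycle cut out by the geodesics going to the cusps $i-1$ and $i+1$. Chekhov's action, with coupling constant $\kappa=1$, is
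\begin{equation}\label{action}
S=\log\prod_{i=1}^n\lambda_{i,i+1}s_i .
\end{equation}

\subsection{The Poisson bracket and the volume form}

The Weil--Petersson (Goldman) structure on $\mathcal M$ is given \cite{Ch20} by
$$
\{x_i,x_j\}=x_i(x_j-x_i),\quad 0\le i<j\le n-1,\qquad\text{where } x_i=\lambda_{0,i}/\lambda_{i,n},\quad x_0=0 .
$$
This bracket is our starting point, as it is in \cite{Ch24}. Following \cite{Ch20}, put $\xi_i=x_i-x_{i-1}$. For $i<j$ we have $\{x_i,\xi_j\}=x_i\xi_j$, and hence $\{\log\xi_i,\log\xi_j\}=1$. A skew-symmetric matrix of even size with ones above the diagonal has Pfaffian $1$, by induction and expansion along the first row. So for odd $n$ the bracket is nondegenerate, and its Liouville measure is
\begin{equation}\label{measure}
d\Omega=\prod_{i=1}^{n-1}d\log\xi_i .
\end{equation}
For even $n$, formula (\ref{measure}) is the definition adopted in \cite{Ch24}. The volume in question is
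\begin{equation}\label{volume}
\Vcr_{n,P}=\int_{\mathcal M}e^{-S}\,d\Omega .
\end{equation}
For $n=1$ the space $\mathcal M$ is a point of unit mass.

\subsection{Earlier derivations}

In \cite{Ch24} the action is computed by trigonometry in a decoration where neighboring horocycles touch. Such a decoration generally does not exist for even $n$, which therefore requires a second computation. Convergence for general $n$ is supported there by a bound on $d\Omega$ in shear coordinates, stated in \cite[Sec.~5]{Ch24} without proof.

The closest later work is that of Huang and Telpukhovskiy \cite{HT25}, extended to flippered surfaces in \cite{HT26}. They show that $d\Omega$ is the Lebesgue measure in shear coordinates by expanding both forms in a third set of variables and comparing the results \cite[Sec.~3.1]{HT25}. They then evaluate (\ref{volume}) in closed form \cite[Theorem~1.3]{HT25}. This gives finiteness, and much more than finiteness.

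We use several things from these papers. The half-plane model and the formula (\ref{x}) for $x_i$ are in \cite{Ch24}. Our gaps $w_i$ are the intermediate variables $A_i$ of \cite[Sec.~3.1]{HT25}, where the right-hand side of (\ref{Omega-w}) also appears. Lemma~\ref{lm:action} is equivalent to the shear expression for $S$ in \cite[Sec.~5]{Ch24}. The formulas (\ref{Penner}) are standard in Penner's theory.

\subsection{Results and plan of the paper}

The simplification is that the gaps alone suffice. In these variables the decoration cancels by telescoping, so the two parities need not be separated. The only nontrivial Jacobian is triangular, so no wedge products need to be expanded. Finally, $e^{-S}$ is bounded by a constant times the smallest gap, so convergence follows without passing to shear coordinates or computing the volume.

The whole proof occupies Secs.~\ref{ss:action}--\ref{ss:volumes}. The prefactor we obtain differs from the one printed in \cite{Ch24} by an explicit factor that is constant on $\mathcal M$; we discuss this in Sec.~\ref{ss:examples}. Section~\ref{s:sympl} is not needed for the volumes. In it we use the gaps to prove Chekhov's second theorem, on the continuum limit of the symplectic form.

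\section{Volumes of fool's crowns}\label{s:volumes}

Place the lifted perimeter on the imaginary axis of the upper half-plane, with deck transformation $\zeta\mapsto e^P\zeta$. Its perpendiculars are circles centered at $0$, so the cusps are the points $z_i=e^{\Delta_i}$. Put
$$
w_i=z_i-z_{i-1},\qquad Q=e^P-1=w_1+\dots+w_n .
$$
The \emph{gaps} $w_i$ are positive and satisfy $w_{i+n}=e^Pw_i$. The Euclidean diameters $h_i$ of the horocycles likewise satisfy $h_{i+n}=e^Ph_i$ and are otherwise arbitrary.

\subsection{The action}\label{ss:action}

The isometry $\zeta\mapsto h_i/(z_i-\zeta)$ takes the $i$th horocycle to the line $\operatorname{Im}\zeta=1$. For $j\ne i$ it takes the $j$th horocycle to one based at $h_i/(z_i-z_j)$, of diameter $h_ih_j/(z_i-z_j)^2$. Hence
\begin{equation}\label{Penner}
\lambda_{i,j}=\frac{|z_j-z_i|}{\sqrt{h_ih_j}},\qquad s_i=\frac{h_i}{w_i}+\frac{h_i}{w_{i+1}} .
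\end{equation}

\begin{lemma}\label{lm:action}
For every decoration,
\begin{equation}\label{S-w}
e^{S}=e^{-P/2}\prod_{i=1}^n\Bigl(1+\frac{w_{i+1}}{w_i}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Penner}), $\lambda_{i,i+1}s_i=\sqrt{h_i/h_{i+1}}\,(1+w_{i+1}/w_i)$. The square roots multiply to $\sqrt{h_1/h_{n+1}}=e^{-P/2}$.
\end{proof}

\subsection{The measure}

\begin{lemma}\label{lm:measure}
We have
\begin{equation}\label{Omega-w}
d\Omega=\frac{Q\,dz_1\cdots dz_{n-1}}{w_1\cdots w_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_i=z_n-z_i$, so that $T_0=Q$, $T_{n-1}=w_n$, and $T_{i-1}=T_i+w_i$. By (\ref{Penner}),
\begin{equation}\label{x}
x_i=e^{P/2}\,\frac{z_i-z_0}{z_n-z_i}=e^{P/2}\Bigl(\frac Q{T_i}-1\Bigr),\qquad
\xi_i=\frac{e^{P/2}Q\,w_i}{T_{i-1}T_i}.
\end{equation}
The points $z_0=1$ and $z_n=e^P$ are fixed, so $\xi_i$ depends only on $z_{i-1}$ and $z_i$. The Jacobian matrix is therefore triangular, with diagonal entries
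$$
\frac{\partial\log\xi_i}{\partial z_i}=\frac1{w_i}+\frac1{T_i}=\frac1{w_i}\,\frac{T_{i-1}}{T_i},\qquad 1\le i\le n-1 .
$$
Their product telescopes to $Q/(w_1\cdots w_n)$.
\end{proof}

\subsection{The volumes}\label{ss:volumes}

\begin{theorem}\label{th:volumes}
For all $n\ge1$ and $P>0$,
\begin{equation}\label{main}
\Vcr_{n,P}=e^{P/2}\int_{\mathcal M}\frac{(e^P-1)\,d\delta_1\cdots d\delta_{n-1}}{\prod_{i=1}^n\bigl(e^{\delta_i+\delta_{i+1}}-1\bigr)},
\end{equation}
and this volume is finite. More generally, for every coupling constant $\kappa>0$,
\begin{equation}\label{bound}
\int_{\mathcal M}e^{-\kappa S}\,d\Omega\le e^{\kappa P/2}\,\frac{\Gamma(\kappa/n)^n}{\Gamma(\kappa)} .
\end{equation}
\end{theorem}

\begin{proof}
Dividing (\ref{Omega-w}) by (\ref{S-w}) gives
$$
e^{-S}d\Omega=\frac{e^{P/2}Q\,dz_1\cdots dz_{n-1}}{\prod_{i=1}^n(w_i+w_{i+1})}.
$$
Here $w_i+w_{i+1}=z_{i-1}(e^{\delta_i+\delta_{i+1}}-1)$, $z_0=1$, and $\prod_{i=1}^{n-1}dz_i/z_i=\prod_{i=1}^{n-1}d\Delta_i=\prod_{i=1}^{n-1}d\delta_i$. This proves (\ref{main}).

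The factors in (\ref{S-w}) are $n$-periodic, so we may start the product at any $j\in\{1,\dots,n\}$. Expanding it and keeping only $n$ of the terms, we get
$$
e^{S+P/2}=\prod_{i=j}^{j+n-1}\Bigl(1+\frac{w_{i+1}}{w_i}\Bigr)\ge 1+\frac{w_{j+1}}{w_j}+\dots+\frac{w_{j+n-1}}{w_j}=\frac{Qz_{j-1}}{w_j}\ge\frac Q{w_j}.
$$
Put $p_j=w_j/Q$, so that $p_1+\dots+p_n=1$. Then $e^{-S}\le e^{P/2}\min_jp_j\le e^{P/2}(p_1\cdots p_n)^{1/n}$, while (\ref{Omega-w}) reads $d\Omega=dp_1\cdots dp_{n-1}/(p_1\cdots p_n)$. Thus
$$
\int_{\mathcal M}e^{-\kappa S}d\Omega\le e^{\kappa P/2}\int_{p_j>0,\ \sum p_j=1}(p_1\cdots p_n)^{\kappa/n-1}\,dp_1\cdots dp_{n-1}.
$$
The last integral is Dirichlet's and equals $\Gamma(\kappa/n)^n/\Gamma(\kappa)$.
\end{proof}

\subsection{Normalization and examples}\label{ss:examples}

The November 2024 text of \cite[Theorem~2.4]{Ch24} has the integral (\ref{main}) with the prefactor $2^{1-n}$ in place of $e^{P/2}$. By Theorem~\ref{th:volumes}, the expression printed there is finite and equals
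$$
\int_{\mathcal M}e^{-(S+P/2)}\,2^{1-n}d\Omega .
$$
So it is exactly the volume for the action shifted by $P/2$ and the measure divided by $2^{n-1}$. With the definitions (\ref{action})--(\ref{volume}) taken literally, the correct prefactor is $e^{P/2}$. The shift is already visible for $n=1$: formula (\ref{S-w}) and the shear expression of \cite[Sec.~5]{Ch24} both give $e^S=2\cosh(P/2)$, whereas \cite[Lemma~2.1]{Ch24} gives $e^P+1$.

For $n=1,2$ the integrand in (\ref{main}) is constant, and for $n=3$ the integral is computed in \cite{Ch24}. The results are
$$
\Vcr_{1,P}=\frac1{2\cosh(P/2)},\qquad \Vcr_{2,P}=\frac{P}{2\sinh(P/2)},\qquad \Vcr_{3,P}=\frac{P^2+\pi^2}{4\cosh(P/2)},
$$
in agreement with \cite[Theorem~1.3]{HT25}.

\section{The symplectic form in the continuum limit}\label{s:sympl}

Let $n$ be odd. The symplectic form inverse to the bracket is \cite{Ch24}
$$
\omega_n=\sum_{1\le i<j\le n-1}(-1)^{i+j}\,d\log\xi_i\wedge d\log\xi_j .
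$$
In \cite[Theorem~4.1]{Ch24} its limit is found by a formal expansion in the variables $x_i$, followed by the transformation law of the Schwarzian. The limit is the form of Alekseev and Meinrenken \cite{AM}. A related limit for frieze patterns is due to Ovsienko and Tabachnikov \cite{OT}. The variables $x_i$ blow up at the end of the period, whereas the $1$-forms $d\log w_i$ are periodic, so we change variables before taking the limit.

\subsection{The form in terms of the gaps}

\begin{lemma}\label{lm:omega}
With $u_i=\log w_i$, we have $\omega_n=\sum_{1\le i<j\le n}(-1)^{i+j}\,du_i\wedge du_j$.
\end{lemma}

\begin{proof}
Put $\tau_j=\log T_j$, so that $d\tau_0=0$ and $\tau_{n-1}=u_n$. Define
$$
A_j=\sum_{i=1}^j(-1)^id\log\xi_i,\qquad B_j=\sum_{i=1}^j(-1)^idu_i,\qquad C_j=(-1)^jB_j\wedge d\tau_j .
$$
The two forms to be compared are $\sum_{j=1}^{n-1}A_{j-1}\wedge A_j$ and $\sum_{j=1}^{n}B_{j-1}\wedge B_j$. By (\ref{x}), $A_j=B_j-(-1)^jd\tau_j$, whence
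$$
A_{j-1}\wedge A_j=B_{j-1}\wedge B_j+C_{j-1}-C_j+d(u_j-\tau_{j-1})\wedge d(\tau_j-\tau_{j-1}).
$$
The last term is $d\log v\wedge d\log(1-v)=0$, where $v=w_j/T_{j-1}$. Now sum over $1\le j\le n-1$ and use $C_0=0$ and $-C_{n-1}=B_{n-1}\wedge B_n$.
\end{proof}

\subsection{Passing to the limit}

Consider smooth functions $f\colon\mathbb R\to\mathbb R$ with $f'>0$, $f(0)=0$, and $f(t+1)=f(t)+P$. Tangent vectors to this space are smooth $1$-periodic functions vanishing at $0$. Put $\varepsilon=1/n$ and $t_i=i\varepsilon$, and pull $\omega_n$ back by setting $\Delta_i=f(t_i)$.

\begin{theorem}\label{th:sympl}
Fix $f$ and tangent vectors $\phi,\psi$. As $n\to\infty$ through odd values, $\omega_n(\phi,\psi)=\omega(\phi,\psi)+O(1/n)$, where
$$
\omega=-\frac14\int_0^1\bigl[d\log f'\wedge\partial_t\,d\log f'-df'\wedge df\bigr]\,dt .
$$
\end{theorem}

\begin{proof}
Since $w_i=\int_{t_{i-1}}^{t_i}(e^f)'\,dt$, we have $du_i(\phi)=a(t_i)$, where
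$$
a(t)=\frac{\int_0^1(e^f\phi)'(t-\varepsilon r)\,dr}{\int_0^1(e^f)'(t-\varepsilon r)\,dr}.
$$
This function is $1$-periodic in $t$, is smooth in $(t,\varepsilon)$, and equals $\phi+\alpha$ at $\varepsilon=0$, where $\alpha=\phi'/f'$. Define $b$ and $\beta$ from $\psi$ in the same way. Because $n$ is odd and $b$ is periodic, Lemma~\ref{lm:omega} gives
$$
\omega_n(\phi,\psi)=\sum_{i=1}^na(t_i)\sum_{m=1}^{n-1}(-1)^mb(t_{i+m}).
$$
Group the inner sum into pairs and apply Taylor's formula
$$
b(t)-b(t-\varepsilon)=\tfrac12\bigl[b(t+\tfrac\varepsilon2)-b(t-\tfrac{3\varepsilon}2)\bigr]+O(\varepsilon^3)
$$
at $t=t_{i+2},t_{i+4},\dots,t_{i+n-1}$. The inner sum telescopes to
$$
\tfrac12\bigl[b(t_i+1-\tfrac\varepsilon2)-b(t_i+\tfrac\varepsilon2)\bigr]+O(\varepsilon^2)=-\tfrac\varepsilon2\,b'(t_i)+O(\varepsilon^2),
$$
uniformly in $i$. The outer sum is then a Riemann sum, and
$$
\omega_n(\phi,\psi)=-\frac12\int_0^1(\phi+\alpha)(\psi+\beta)'\,dt+O(\varepsilon).
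$$
The mixed terms contribute $\int_0^1(\alpha\psi'-\phi'\beta)\,dt=0$. What remains is $-\frac12\int_0^1(\alpha\beta'+\phi\psi')\,dt$, which equals $\omega(\phi,\psi)$ after integration by parts.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Bounding a polynomial from below by a geometric mean of its monomials is a familiar way to prove convergence, and it also applies to the disc integrals of \cite[Sec.~6]{Ch24}. These have $m=n-2$ gaps $p_1+\dots+p_m=1$ and integrand $\prod_{i<m}(p_i+p_{i+1})^{-1}$. For every $j$ we have $\prod_{i<m}(p_i+p_{i+1})\ge\prod_{i\ne j}p_i$, so the integral is at most $\Gamma(1/m)^m$.
\item The bound (\ref{bound}) is not sharp, and we have not reproved the closed formulas of \cite{HT25}, which are stronger than the finiteness statement of \cite{Ch24}.
\item Theorem~\ref{th:sympl} concerns the symplectic form at a fixed smooth $f$. It makes no claim about convergence of the measures $e^{-S}d\Omega$ as $n\to\infty$.
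\end{itemize}

\end{document}
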